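\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zs}{0^{\sharp}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cat}{cat}
\numberwithin{equation}{section}

\begin{document}
\title{$\zs$ and the Simultaneous Failure of Elementary End Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume that $\zs$ exists and let $X$ be a set of uncountable cardinals. We show that $X$ is nowhere stationary if and only if there is one inner model, not containing $\zs$, in which every $\kappa\in X$ is inaccessible and $(V_\kappa,\in)$ has no elementary end extension. For the failure of weak compactness on $X$, the exact condition is that $X$ be nowhere subtle. We also show that there is an inner model with no weakly compact cardinals if and only if there is no subtle cardinal and $\On$ is not subtle.
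\end{abstract}
\maketitle

\section{Introduction}

We determine the sets of cardinals $\kappa$ on which a single inner model can deprive $(V_\kappa,\in)$ of elementary end extensions, and those on which it can destroy weak compactness.

\begin{definition}
\begin{itemize}
\item[1.] $\bE_M$ is the class of proper elementary end extensions of $M$, well founded or not.
\item[2.] A class $X$ of ordinals is \emph{nowhere stationary} if $X\cap\lambda$ is nonstationary in $\lambda$ for every ordinal $\lambda$ of uncountable cofinality.
\item[3.] A \emph{list} on $X$ is a sequence $\langle A_\xi:\xi\in X\rangle$ with $A_\xi\subseteq\xi$. It is \emph{incoherent} if $A_\xi\neq A_\eta\cap\xi$ for all $\xi<\eta$ in $X$.
\item[4.] Let $\lambda$ be a regular uncountable cardinal or $\On$. We say that $X$ is \emph{subtle in $\lambda$} if there is no club $C\subseteq\lambda$ such that $X\cap C$ carries an incoherent list, and that $\lambda$ is \emph{subtle} if it is subtle in itself. $X$ is \emph{nowhere subtle} if it is subtle in no such $\lambda$.
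\end{itemize}
\end{definition}

The basic existence result for end extensions is the following.

\begin{theorem}[Keisler, Silver \cite{KS}]
If $\kappa$ is weakly compact, then $(V_\kappa,\in,S)$ has a proper well founded elementary end extension for every $S\subseteq V_\kappa$.
\end{theorem}

Villaveces \cite{Vi} obtained models without such extensions by coding an obstruction into the continuum function. Leshem showed that $\zs$ produces them in inner models, one cardinal at a time.

\begin{theorem}[Leshem \cite{Le}]\label{leshem}
If $\zs$ exists, then for each uncountable cardinal $\kappa$ some inner model satisfies $\bE_{V_\kappa}=\emptyset$.
\end{theorem}

He observed that a subtle cardinal yields weakly compact cardinals in every inner model (see also \cite{CFH}), and asked whether an inner model of $L[\zs]$ can consistently have none. This consistency question is answered by the next result.

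\begin{theorem}[Friedman \cite{Fr}]
Assume that $\zs$ exists. Inner models of GCH which omit $\zs$ contain Mahlo cardinals of high order, but without further assumptions they need not contain a cardinal $\kappa$ which is $\kappa$-Mahlo.
\end{theorem}

A weakly compact cardinal $\kappa$ is $\kappa$-Mahlo in every inner model, so a model of Friedman's kind cannot exist once $V$ has a weakly compact cardinal. We shall cover the whole range up to the subtle cardinals.

Our main result says exactly how far the quantifiers in Theorem \ref{leshem} can be exchanged.

\begin{theorem}\label{main}
Assume that $\zs$ exists. For a set $X$ of uncountable cardinals the following are equivalent.
\begin{itemize}
\item[1.] $X$ is nowhere stationary.
\item[2.] There is an inner model $N$ with $\zs\notin N$ such that for all $\kappa\in X$,
\[
N\models\text{``$\kappa$ is inaccessible and $\bE_{V_\kappa}=\emptyset$''}.
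\]
\end{itemize}
If GCH holds, for instance if $V=L[\zs]$, the equivalence remains true with inaccessibility omitted from 2. The implication from 1 to 2 also holds for proper classes $X$ which are disjoint from a club class.
\end{theorem}

Theorem \ref{leshem} is the case $X=\{\kappa\}$. By Theorem \ref{main}, one inner model works for all successor cardinals at once. For the set of uncountable cardinals below $\aleph_\gamma$, statement 2 holds exactly when $\gamma<\omega_1$. Weak compactness can be destroyed on much larger classes.

\begin{theorem}\label{wc}
Assume that $\zs$ exists. For a class $X$ of uncountable cardinals the following are equivalent.
\begin{itemize}
\item[1.] $X$ is nowhere subtle.
\item[2.] There is an inner model in which no element of $X$ is weakly compact.
\item[3.] There is such an inner model which does not contain $\zs$.
\end{itemize}
\end{theorem}

The same construction gives the exact answer to Leshem's question on weak compactness.

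\begin{theorem}\label{nowc}
Assume that $\zs$ exists.
\begin{itemize}
\item[1.] There is an inner model with no weakly compact cardinals if and only if there is no subtle cardinal and $\On$ is not subtle. In that case there is such a model which does not contain $\zs$.
\item[2.] Suppose that $\delta$ is the least subtle cardinal. Every inner model has a weakly compact cardinal below $\delta$, and for each $\gamma<\delta$ there is an inner model, set generic over $L$, with no weakly compact cardinal below $\gamma$.
\end{itemize}
\end{theorem}

We work in G\"odel--Bernays set theory with global choice. If $V=L[\zs]$, all classes may be taken to be definable. For sets $X$ the constructions can be stopped above $\sup X$, and ZFC suffices.

Several tools are borrowed. Destroying weak compactness by a factor of Cohen forcing goes back to Kunen \cite{Ku}. Building reverse Easton generics along the Silver indiscernibles is due to Solovay; see Stanley \cite{St}. Both ideas are used in \cite{Le}. Fast function forcing is due to Woodin, and we combine it with lottery sums as Hamkins \cite{Ha} does. Friedman and Ondrejovi\v c \cite{FO} use $\zs$ to obtain many Cohen sets over $L$, and Gitik and Golshani \cite{GG} rearrange Cohen generics over a smaller model. Proposition \ref{store} is in the spirit of those two papers. For standard facts about indiscernibles, Easton forcing and iterations we refer to \cite{Je} and \cite{Cu}.

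\section{Main Theorem}

This section contains the proof of Theorem \ref{main}, together with the machinery for Section 3. Assume that $\zs$ exists, and let $I=\{i_\xi:\xi\in\On\}$ be the Silver indiscernibles. Every uncountable cardinal is a limit point of $I$.

We shall add a non-reflecting stationary subset to each $\kappa\in X$ and then make it definable. The set at $\kappa$ comes from a coherent sequence of generic objects at smaller indiscernibles, which we call a thread. Below $\kappa$ the thread is put into the model in full, while at $\kappa$ only a projection of it is put in. The task is to run many threads together.

Generic filters are identified with their unions, and $0$ is not counted as a limit ordinal. A set $E\subseteq\delta$ of limit ordinals is \emph{non-reflecting} if every limit ordinal $\eta<\delta$ has a club subset disjoint from $E$.

\begin{definition}
A \emph{block} is a function $b:\delta+1\to2$ such that $b^{-1}(1)$ is a non-reflecting subset of $\delta+1$. For inaccessible $\alpha$, let $B_\alpha$ be the set of blocks of length less than $\alpha$. We use three posets, all ordered by extension:
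\begin{itemize}
\item[] $\bR_\alpha$ is $B_\alpha$ itself;
\item[] $\bK_\alpha$ consists of the sequences of length less than $\alpha$ from $B_\alpha$;
\item[] $\bC_\alpha(\theta)$, for $\theta\ge\alpha$, consists of the partial functions from $\theta$ to $B_\alpha$ of size less than $\alpha$.
\end{itemize}
The concatenation of a sequence $t$ of blocks is denoted by $\cat(t)$.
\end{definition}

Being a block is upwards absolute. Since $|B_\alpha|=\alpha$, both $\bK_\alpha$ and $\bC_\alpha(\theta)$ are forms of Cohen forcing, and they are ${<}\alpha$-closed.

\begin{lemma}\label{blocks}
\begin{itemize}
\item[1.] $\bR_\alpha$ is $\alpha$-strategically closed.
\item[2.] If $h$ is $\bK_\alpha$-generic, then $\cat(h)$ is $\bR_\alpha$-generic.
\item[3.] If $(g,r)$ is $\bC_\alpha(\theta)\times\bR_\alpha$-generic, then $r^{-1}(1)$ is a non-reflecting stationary subset of $\alpha$ in the extension.
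\end{itemize}
\end{lemma}
\begin{proof}
1. The second player always appends a $0$ to the union of the earlier moves. At a limit stage, the top points of her earlier moves give the required club.

2. Let $t\in\bK_\alpha$ have successor length. Then $\cat(t)$ is a block. Indeed, a limit ordinal in its domain either has a final segment inside one block of $t$, or the starting points of blocks form a club in it, and the value at these points is $0$. Moreover, every proper extension of $\cat(t)$ in $\bR_\alpha$ has the form $\cat(t^\frown\langle b\rangle)$. So the preimage of a dense subset of $\bR_\alpha$ is dense in $\bK_\alpha$.

3. Only stationarity needs an argument. Given a condition and a name for a club, choose decreasing conditions $(p_n,r_n)$ below it such that $(p_{n+1},r_{n+1})$ forces an ordinal between $\dom r_n$ and $\dom r_{n+1}$ into the club. Then $(\bigcup_np_n,(\bigcup_nr_n)^\frown\langle1\rangle)$ is a condition which forces the club to meet $r^{-1}(1)$.
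\end{proof}

\begin{definition}
Work in $L$ and let $\lambda$ be inaccessible. The fast function forcing $\bF_\lambda$ consists of the functions $f\in L_\lambda$ such that
\begin{itemize}
\item[] $\dom f$ is a set of inaccessibles, and $\delta\cap\dom f$ is bounded in $\delta$ for every inaccessible $\delta$;
\item[] the values of $f$ are ordinals, $\alpha\le f(\alpha)$, and $f(\alpha)<\beta$ for $\alpha<\beta$ in $\dom f$.
\end{itemize}
It is ordered by extension. If $F$ is $\bF_\lambda$-generic, let $\bP_\lambda\in L[F]$ be the iteration of length $\lambda$, with direct limits at the inaccessibles of $L$ and inverse limits elsewhere, whose only nontrivial iterands are
\[
\bQ_\alpha=\bC_\alpha(F(\alpha))\ \oplus\ \bigl(\bC_\alpha(F(\alpha))\times\bR_\alpha\bigr)\qquad(\alpha\in\dom F).
\]
Here $\oplus$ is the lottery sum, so the generic chooses one summand. We use names of least rank, so that $\bP_\lambda\subseteq V_\lambda^{L[F]}$.

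A \emph{stage at $\lambda$} is an $\bF_\lambda*\bP_\lambda$-generic $(F_\lambda,G_\lambda)$ over $L$. We write $W_\lambda=L[F_\lambda][G_\lambda]$, and $g_\alpha$ for the generic of $\bQ_\alpha$. The posets with index $\alpha$ are always computed in $W_\alpha$.

There are two variants. In the \emph{narrow} variant $\bF_\lambda$ is omitted and $F$ is the identity on the inaccessibles of $L$. In the \emph{strict} variant $\bQ_\alpha$ is just the second summand.
\end{definition}

Everything up to Proposition \ref{limit} applies to the variants as well. In the narrow variant the only permitted value of $F(\alpha)$ is $\alpha$.

\begin{lemma}\label{factor}
Let $(F,G)$ be a stage at $\lambda$.
\begin{itemize}
\item[1.] $\lambda$ is inaccessible in $W_\lambda$.
\item[2.] Let $\alpha\in\dom F$ and $\theta=F(\alpha)$, and let $\mu$ be the least $L$-inaccessible above $\theta$. Then $(F,G)$ restricts to a stage at $\alpha$, and $W_\alpha[g_\alpha]$ is an extension of $L$ by a forcing of size less than $\mu$. The remaining forcing, the \emph{tail}, is ${<}\mu$-distributive in $W_\alpha[g_\alpha]$. Conversely, a stage at $\alpha$, a value $\theta\in[\alpha,\lambda)$, a generic $g_\alpha$ and a generic for the tail together form a stage at $\lambda$.
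\item[3.] Every $L$-inaccessible $\delta<\lambda$ lies in $[\alpha,F(\alpha)]$ for some $\alpha\in\dom F$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $\lambda$. In particular each $\alpha\in\dom F$ is inaccessible in $W_\alpha$, so that $\bQ_\alpha$ is defined and $\alpha$-strategically closed.

2. Below $\{(\alpha,\theta)\}$, the poset $\bF_\lambda$ is the product of $\bF_\alpha$ with the poset $\bF'$ of conditions whose domain lies above $\theta$. The latter is ${<}\mu$-closed in $L$. By Easton's lemma it remains ${<}\mu$-distributive after any forcing of size less than $\mu$. Hence $\bP_{\alpha+1}$ is the same in $L[F\res\alpha]$ and in $L[F]$, and it has size less than $\mu$. By the product lemma, the tail is $\bF'$ followed by the iteration on $(\alpha,\lambda)$. That iteration is ${<}\mu$-strategically closed, because its iterands are and it takes inverse limits at cofinalities below $\mu$ \cite[\S7]{Cu}.

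1. If $\dom F$ is unbounded in $\lambda$, then by 2 each sequence of ordinals of length less than $\lambda$ in $W_\lambda$ lies in an extension of $L$ by a forcing of size less than $\lambda$. Otherwise $F$ is bounded in $L_\lambda$, and below a condition forcing a bound the whole forcing has size less than $\lambda$. In both cases $\lambda$ stays inaccessible.

3. If no $\alpha\in\dom f$ satisfies $\alpha\le\delta\le f(\alpha)$, then $f\cup\{(\delta,\delta)\}$ is a condition.
\end{proof}

Suppose that we have stages at all points of a club class $C\subseteq I$, each a restriction of the later ones. By Lemma \ref{factor}, the rank initial segments of the models $W_\alpha$ stabilize, so $M=\bigcup_{\alpha\in C}W_\alpha$ is an inner model of ZFC. It has the same subsets of $\alpha\in C$ as $W_\alpha[g_\alpha]$. Each of its elements is set generic over $L$, so $\zs\notin M$.

We next construct such stages in $V$.

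\begin{lemma}\label{countable}
Let $\theta<\theta'<\theta''$ be consecutive indiscernibles.
\begin{itemize}
\item[1.] $L_{\theta''}$ is the union of an increasing sequence $\langle x_n:n<\omega\rangle$ of constructible sets of $L$-cardinality at most $\theta$, such that every constructible subset of $\theta'$ of $L$-cardinality at most $\theta$ is contained in some $x_n$.
\item[2.] Let $U$ be a generic extension of $L$ by a forcing in $L_{\theta''}$. If a poset in $U$ is ${\le}\theta$-distributive and has size less than $\theta''$ there, then $V$ contains a $U$-generic filter for it.
\end{itemize}
\end{lemma}
\begin{proof}
1. Every element of $L_{\theta''}$ is the value of a Skolem term at finitely many ordinals $\le\theta$, at $\theta'$, and at finitely many of the next $\omega$ indiscernibles. Let $y_n$ be the set of values in $L_{\theta''}$ obtained in this way from the first $n$ terms. Put $x_n=y_n\cup\bigcup\{z\in y_n:|z|^L\le\theta\}$.

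2. We may assume that the underlying set of the poset is an ordinal below $\theta''$. Then each dense open set has a name in some $x_n$. The dense open sets with a name in $x_n$ form a family in $U$ of size at most $\theta$, so their intersection $D_n$ is dense. A decreasing sequence of conditions $p_n\in D_n$ generates a generic filter.
\end{proof}

For $\alpha\in I$ and a cardinal $\nu\ge1$, define $\theta(\alpha,\nu)\in I$ as follows. It is $\alpha$ if $\nu$ is finite. Otherwise it is the indiscernible $\theta$ for which $I\cap[\alpha,\theta)$ has order type $\nu$.

\begin{lemma}\label{partition}
The ordinal $\theta(\alpha,\nu)$ has a partition into $\nu$ constructible sets of $L$-cardinality $\alpha$, such that each constructible set of $L$-cardinality at most $\alpha$ meets only finitely many of them.
\end{lemma}
\begin{proof}
This is trivial for finite $\nu$. For the infinite case we define partitions $\Pi_\theta$ of $\theta\in I\setminus\alpha$ with the finiteness property, increasing with $\theta$. Let $\Pi_\alpha=\{\alpha\}$. At a limit $\theta$ take the union. This works because $\theta$ is regular in $L$, so the relevant sets are bounded in $\theta$.

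Given $\Pi_\theta$, let $\theta'$ and $x_n$ be as in Lemma \ref{countable}, and put $x_{-1}=\emptyset$. Each $x_n\cap\theta'$ is bounded in $\theta'$, and an interval of length $\theta$ above it is contained in a later $x_m$. So, after passing to a subsequence, all the sets
\[
v_n=(x_n\setminus x_{n-1})\cap[\theta,\theta')
\]
have $L$-cardinality $\theta$. Obtain $\Pi_{\theta'}$ by adding to $\Pi_\theta$ a copy of $\Pi_\theta$ on each $v_n$, transported by a constructible bijection. A constructible set of $L$-cardinality at most $\alpha$ meets finitely many $v_n$, and finitely many pieces in each.

By induction, $|\Pi_\theta|=\max(\aleph_0,|I\cap[\alpha,\theta)|)$ for $\theta>\alpha$.
\end{proof}

\begin{definition}
Given a stage at $\alpha\in I$, a family $\langle h_y:y\in Y\rangle$ of functions from $\alpha$ to $B_\alpha$ is \emph{independent} if $(h_{y_1},\dots,h_{y_n})$ is $(\bK_\alpha)^n$-generic over $W_\alpha$ for all distinct $y_1,\dots,y_n\in Y$. Its members are called \emph{threads}.
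\end{definition}

The definition concerns only finite subfamilies. Nevertheless, an independent family of any size fits into one generic extension.

\begin{proposition}\label{store}
Let $\langle h_y:y\in Y\rangle$ be a nonempty independent family at $\alpha\in I$, and let $\theta=\theta(\alpha,|Y|)$. There is a $\bC_\alpha(\theta)$-generic $g$ over $W_\alpha$ such that every $h_y$ belongs to $W_\alpha[g]$. If the family stays independent when one more thread $h$ is added, then $(g,\cat(h))$ is $\bC_\alpha(\theta)\times\bR_\alpha$-generic over $W_\alpha$.
\end{proposition}
\begin{proof}
Index the partition of Lemma \ref{partition} as $\langle b_y:y\in Y\rangle$, choose constructible bijections $\pi_y:b_y\to\alpha$, and let
\[
g=\bigcup_{y\in Y}h_y\circ\pi_y .
\]
For finite $u\subseteq Y$ let $\bC^u$ be the set of conditions with domain contained in $\bigcup_{y\in u}b_y$. By independence, the corresponding restriction of $g$ is $\bC^u$-generic over $W_\alpha$.

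Let $A\in W_\alpha$ be a maximal antichain of $\bC_\alpha(\theta)$. By the $\alpha^+$-chain condition, the union of the domains of its members has size at most $\alpha$ in $W_\alpha$. As $W_\alpha$ is obtained from $L$ by forcings of size at most $\alpha$, this union is covered by a constructible set of $L$-cardinality $\alpha$. Hence $A\subseteq\bC^u$ for some finite $u$. Then $A$ is maximal in $\bC^u$, so some member of $A$ is contained in $g$. Thus $g$ is generic, and $h_y=g\circ\pi_y^{-1}\in W_\alpha[g]$.

The same argument shows that $(g,h)$ is $\bC_\alpha(\theta)\times\bK_\alpha$-generic. Now apply Lemma \ref{blocks}(2) over $W_\alpha[g]$, which has the same $\bK_\alpha$ and $\bR_\alpha$ as $W_\alpha$.
\end{proof}

In this situation we say that we \emph{store} the threads $h_y$ and, if $h$ is present, that we \emph{terminate} $h$. This defines $F(\alpha)=\theta$ and a generic $g_\alpha$ for $\bQ_\alpha$. The second summand is used exactly when a thread is terminated.

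\begin{proposition}\label{successor}
Suppose we are given a stage at $\alpha\in I$, a value $F(\alpha)=\theta\in I$ and a generic $g_\alpha$. Let $\alpha'$ be the next indiscernible above $\theta$. These data extend to a stage at $\alpha'$ with the following property: whenever $|Y|\le|\theta|$ and $t_y\in\bK_{\alpha'}$ for $y\in Y$, there is an independent family $\langle h_y:y\in Y\rangle$ at $\alpha'$ with $t_y\subseteq h_y$.

There is also a stage at $i_0$ which has this property for countable $Y$.
\end{proposition}
\begin{proof}
In $W_\alpha[g_\alpha]$ consider the tail up to $\alpha'$, followed by the full support product of $\theta$ copies of $\bK_{\alpha'}$. This forcing is ${\le}\theta$-distributive, so Lemma \ref{countable} provides a generic. We obtain a stage at $\alpha'$ and an independent family $\langle k_\iota:\iota<\theta\rangle$.

Choose in $V$ an injection $y\mapsto\iota(y)$ of $Y$ into $\theta$, and let $h_y=t_y{}^\frown k_{\iota(y)}$. Prefixing $t_y$ is an isomorphism, belonging to $W_{\alpha'}$, of $\bK_{\alpha'}$ onto the cone below $t_y$. So independence is preserved.

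At $i_0$ use $\omega$ copies. A generic exists because $L_{i_1}$ is countable.
\end{proof}

\begin{proposition}\label{limit}
Let $\alpha$ be a limit point of $I$ and let $C\subseteq I\cap\alpha$ be cofinal. Suppose we have stages at the points of $C$, each a restriction of the later ones. Then their union is a stage at $\alpha$. If $h_1,\dots,h_n$ are functions on $\alpha$, and $h_1\res\beta,\dots,h_n\res\beta$ are independent at $\beta$ for cofinally many $\beta\in C$, then $h_1,\dots,h_n$ are independent at $\alpha$.
\end{proposition}
\begin{proof}
For $\beta\in C$ let $j_\beta:L\to L$ be the elementary embedding which fixes $I\cap\beta$ pointwise and maps $I\setminus\beta$ onto $I\setminus\alpha$. Its critical point is $\beta$, and $j_\beta(\beta)=\alpha$. Each element of $L$ is definable from finitely many indiscernibles, and so lies in the range of $j_\beta$ for all large $\beta\in C$.

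Let $D\in L$ be dense in $\bF_\alpha$, and write $D=j_\beta(\bar D)$. Then $\bar D$ is dense in $\bF_\beta$, so it contains some $f\subseteq F_\beta$, and $f=j_\beta(f)\in D$. Hence $F_\alpha=\bigcup_\beta F_\beta$ is generic, and each $j_\beta$ lifts to an embedding $L[F_\beta]\to L[F_\alpha]$.

By considering names we see that each element of $L[F_\alpha]$ is in the range of the lifted $j_\beta$ for all large $\beta$. Since $\beta$ is inaccessible in $L[F_\beta]$, this embedding is the identity on $V_\beta^{L[F_\beta]}\supseteq\bP_\beta$. So the same argument shows that $G_\alpha=\bigcup_\beta G_\beta$ is generic, and that $j_\beta$ lifts to $W_\beta\to W_\alpha$.

The new embedding is the identity on $\bK_\beta$ and sends this poset to $\bK_\alpha$. In particular all proper initial segments of the $h_m$ lie in $\bK_\alpha$. A dense subset of $(\bK_\alpha)^n$ in $W_\alpha$ has the form $j_\beta(\bar D)$ for some $\beta$ at which the restrictions are independent. Initial segments of these restrictions form a condition in $\bar D$, and $j_\beta$ fixes that condition.
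\end{proof}

Now let $X$ be a nowhere stationary class of uncountable cardinals. If $X$ is a proper class, assume that it is disjoint from a club class. The thread for $\kappa\in X$ will run along an interval $J_\kappa$ ending at $\kappa$. We choose these intervals by the induction familiar from the study of paracompact ordered spaces \cite{EL}.

\begin{lemma}\label{intervals}
There are ordinals $\ell(\kappa)<\kappa$ for $\kappa\in X$, each of the form $i_{\xi+2}$, such that any two of the intervals $J_\kappa=[\ell(\kappa),\kappa]$ are nested or disjoint, and each ordinal lies in only finitely many of them.
\end{lemma}
\begin{proof}
We show by induction on $\sup\{\kappa+1:\kappa\in X\}$ that for any $\gamma<\min X$ this can be done with all $\ell(\kappa)>\gamma$.

If $X$ has a largest element $\kappa$, let $\ell(\kappa)$ be the least $i_{\xi+2}$ above $\gamma$. It is below $\min X$. Apply the induction hypothesis to $X\setminus\{\kappa\}$, with $\ell(\kappa)$ in place of $\gamma$.

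Otherwise choose a club $C$ in $\sup X$ which is disjoint from $X$ and has minimum $\gamma$. In countable cofinality, $\gamma$ followed by a cofinal $\omega$-sequence of successor ordinals will do. For consecutive $\eta<\eta'$ in $C$, apply the induction hypothesis to $X\cap(\eta,\eta')$, with $\eta$ in place of $\gamma$. This last step also handles a proper class $X$.
\end{proof}

For $\alpha\in I$ let $\sigma(\alpha)=\{\kappa\in X:\alpha\in J_\kappa\}$, and for $\kappa\in X$ let $d(\kappa)=|\sigma(\kappa)|-1$. By nesting, if $\sigma(\alpha)=\{\kappa_0>\dots>\kappa_{n-1}\}$ then $d(\kappa_m)=m$.

\begin{claim}\label{states}
Let $\alpha$ be a limit point of $I$. Then $\sigma(\alpha)$ is the unique value which $\sigma$ takes cofinally often on $I\cap\alpha$.
\end{claim}
\begin{proof}
No interval starts at $\alpha$, so $\sigma(\alpha)\subseteq\sigma(\beta)$ for all large $\beta<\alpha$. An interval containing cofinally many $\beta<\alpha$ contains $\alpha$. So no value other than $\sigma(\alpha)$ is taken cofinally often.

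Let $\gamma\in I\cap\alpha$ be large, and suppose that $\sigma(\gamma)\ne\sigma(\alpha)$. Let $\kappa=\max(\sigma(\gamma)\setminus\sigma(\alpha))$, so that $\gamma\le\kappa<\alpha$. Let $\beta<\alpha$ be the next indiscernible after $\kappa$. Since $\kappa$ is a limit point of $I$, no interval starts at $\beta$. Thus if $\lambda\in\sigma(\beta)$, then $J_\lambda$ contains $\kappa$ and hence $J_\kappa$. It follows that $\lambda\in\sigma(\gamma)$ and $\lambda>\kappa$, so $\lambda\in\sigma(\alpha)$. Therefore $\sigma(\beta)=\sigma(\alpha)$.
\end{proof}

To code the stationary sets we need a record of them whose initial segments all belong to the model. Additional threads $z_\alpha$ will supply it.

\begin{proposition}\label{record}
There are stages of the narrow variant at all $\alpha\in I$, with union $M=\bigcup_\alpha W_\alpha$, and a function $Z:\On\to[\omega]^{<\omega}$ such that:
\begin{itemize}
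\item[1.] $Z\res\alpha\in M$ for every $\alpha$;
\item[2.] for every $\kappa\in X$, the set $E_\kappa=\{\gamma\in[\ell(\kappa),\kappa):d(\kappa)\in Z(\gamma)\}$ is non-reflecting and stationary in $\kappa$ in $M$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix a constructible enumeration $\langle u_k:k<\omega\rangle$ of $[\omega]^{<\omega}$. For a block $b$, let $u(b)=u_k$ if $b$ has finite length $k+1$, and let $u(b)=\emptyset$ if $b$ is infinite.

By recursion on $\alpha\in I$ we define a stage at $\alpha$, the function $Z\res\alpha$, and an independent family consisting of threads $z_\alpha$ and $e^\kappa_\alpha$ for $\kappa\in\sigma(\alpha)$. If $\alpha\in X$ we terminate $e^\alpha_\alpha$. All other threads are stored. As the family is finite, $F(\alpha)=\alpha$. Writing $n=|\sigma(\alpha)|$, we maintain the following conditions.
\begin{itemize}
\item[(a)] For $\beta\in I\cap\alpha$, we have $e^\kappa_\beta\subseteq e^\kappa_\alpha$ if $\kappa\in\sigma(\beta)\cap\sigma(\alpha)$, and $z_\beta\subseteq z_\alpha$ if $\sigma(\beta)=\sigma(\alpha)$.
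\item[(b)] $Z(\gamma)\setminus n=u(z_\alpha(\gamma))\setminus n$ for all $\gamma<\alpha$.
\item[(c)] If $\kappa\in\sigma(\alpha)$ and $\ell(\kappa)\le\gamma<\alpha$, then $d(\kappa)\in Z(\gamma)$ iff $\cat(e^\kappa_\alpha)(\gamma)=1$.
\item[(d)] $Z\res\alpha\in W_\alpha[g_\alpha]$.
\end{itemize}

\emph{The first step.} We have $\sigma(i_0)=\emptyset$. Take a stage and a thread $z_{i_0}$ from Proposition \ref{successor}, and define $Z\res i_0$ by (b).

\emph{From $\alpha$ to the next indiscernible $\alpha'$.} Obtain the stage at $\alpha'$ from Proposition \ref{successor}. For $\kappa\in\sigma(\alpha')$ let $t^\kappa=e^\kappa_\alpha$ if $\kappa\in\sigma(\alpha)$, and $t^\kappa=\emptyset$ otherwise. In the first case $\kappa>\alpha$, so this thread was stored. Hence $t^\kappa\in\bK_{\alpha'}$.

If the value $\sigma(\alpha')$ has occurred before, then by Claim \ref{states} there is a largest $\beta\le\alpha$ at which it occurred. If it has not, let $\beta=0$ and $z_\beta=\emptyset$. Extend $z_\beta$ to a sequence $t$ of length $\alpha$, letting $t(\gamma)$ for $\beta\le\gamma<\alpha$ be the finite block whose length is least subject to $u(t(\gamma))=Z(\gamma)$. By (d), $t\in\bK_{\alpha'}$.

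Choose independent threads $z_{\alpha'}\supseteq t$ and $e^\kappa_{\alpha'}\supseteq t^\kappa$. For $\alpha\le\gamma<\alpha'$ define $Z(\gamma)$ as follows, where now $n=|\sigma(\alpha')|$. The number $d(\kappa)<n$, for $\kappa\in\sigma(\alpha')$, belongs to $Z(\gamma)$ iff $\cat(e^\kappa_{\alpha'})(\gamma)=1$. The part $Z(\gamma)\setminus n$ is given by (b). Then (a)--(d) hold at $\alpha'$.

\emph{Limit $\alpha$.} Take the union of the stages. Let $z_\alpha$ and $e^\kappa_\alpha$ be the unions of the $z_\beta$ and the $e^\kappa_\beta$ over those $\beta\in I\cap\alpha$ with $\sigma(\beta)=\sigma(\alpha)$. By Claim \ref{states} and Proposition \ref{limit}, they are independent at $\alpha$. Conditions (a)--(c) are inherited.

For (d), choose $\beta\in I\cap\alpha$ above $\ell(\kappa)$ for all $\kappa\in\sigma(\alpha)$. By (b) and (c), $Z\res\alpha$ can be computed from $Z\res\beta$, from $z_\alpha$, and from the finitely many functions $\cat(e^\kappa_\alpha)$. All of these lie in $W_\alpha[g_\alpha]$, including the one that comes from a terminated thread.

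This completes the recursion. For $\kappa\in X$, the $\bR_\kappa$-generic in $g_\kappa$ is $\cat(e^\kappa_\kappa)$. So 2 follows from (c) and Lemma \ref{blocks}(3).
\end{proof}

The narrow iteration is an ordinary reverse Easton iteration of $\alpha$-strategically closed posets of size $\alpha$ at the inaccessibles. Thus $M$ satisfies GCH and has the cofinalities of $L$. Every $\alpha\in I$ is Mahlo in $M$. Indeed, $\alpha$ is Mahlo in $L$, the poset $\bP_\alpha$ is $\alpha$-c.c., the $\alpha$-strategically closed $\bQ_\alpha$ preserves stationary subsets of $\alpha$, and later iterands add no subsets of $\alpha$.

\begin{proposition}\label{coding}
There is an inner model $N\supseteq M$ with $\zs\notin N$ such that for each $\alpha\in I$:
\begin{itemize}
\item[1.] $\alpha$ is inaccessible in $N$;
\item[2.] every stationary subset of $\alpha$ in $M$ is stationary in $N$;
\item[3.] $Z\res\alpha$ is definable over $(V_\alpha^N,\in)$.
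\end{itemize}
\end{proposition}
\begin{proof}
Let $Z^*=\{\omega\cdot\gamma+m:m\in Z(\gamma)\}$. For $\alpha\in I$ we have $Z^*\cap\alpha\in M$. Let $\bS_\alpha$ be the Easton product, formed in $M$, which for $\gamma<\alpha$ makes
\begin{equation}\label{pattern}
2^{\aleph_{\gamma+1}}=
\begin{cases}\aleph_{\gamma+3}&\text{if }\gamma\in Z^*,\\ \aleph_{\gamma+2}&\text{otherwise.}\end{cases}
\end{equation}
It has size $\alpha$, and it is $\alpha$-c.c.\ because $\alpha$ is Mahlo in $M$. For $\alpha<\alpha'$ in $I$ we have $\bS_{\alpha'}\cong\bS_\alpha\times\bS_{[\alpha,\alpha')}$. The second factor is ${\le}\alpha$-closed in $M$, and hence ${\le}\alpha$-distributive after forcing with the first.

We build increasing $\bS_\alpha$-generic filters $H_\alpha$ over $M$. At $i_0$ there are only countably many dense sets, since they all lie in $W_{i_0}[g_{i_0}]$ and have names in $L_{i_1}$.

Let $\alpha'$ be the next indiscernible after $\alpha$. The model $U=W_{\alpha'}[g_{\alpha'}][H_\alpha]$ contains $\bS_{[\alpha,\alpha')}$, together with all its subsets that lie in $M[H_\alpha]$. Lemma \ref{countable}, applied to $U$ with $\theta=\alpha$, gives a generic for this factor.

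At a limit $\alpha$ let $H_\alpha=\bigcup_{\beta\in I\cap\alpha}H_\beta$. By the chain condition, a maximal antichain of $\bS_\alpha$ in $M$ is contained in some $\bS_\beta$ with $\beta<\alpha$. It is maximal there, so it meets $H_\beta$.

Put $N=\bigcup_\alpha M[H_\alpha]$. By distributivity, $N$ and $M[H_\alpha]$ have the same subsets of $\alpha$. So $N$ is an inner model, and its elements are set generic over $L$. The chain condition gives 1 and 2. By Easton's theorem, cardinals are preserved and \eqref{pattern} holds in $N$, which gives 3.
\end{proof}

Thus for each $\kappa\in X$, the set $E_\kappa$ is non-reflecting and stationary in $N$, and it is definable over $V^N_\kappa$ from $\ell(\kappa)$ and $d(\kappa)$. The implication from 1 to 2 in Theorem \ref{main} follows by applying the next proposition inside $N$. To handle ill founded extensions we use the walks of Todorcevic \cite{To}.

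\begin{proposition}\label{walk}
Let $\kappa$ be inaccessible. If some non-reflecting stationary set $E\subseteq\kappa$ is definable with parameters over $(V_\kappa,\in)$, then $\bE_{V_\kappa}=\emptyset$.
\end{proposition}
\begin{proof}
Suppose that $A\in\bE_{V_\kappa}$. Call an ordinal of $A$ \emph{new} if it is not in $V_\kappa$. The rank of an element of $A\setminus V_\kappa$ is new, and new ordinals lie above all the old ones. Fix a new ordinal $a$, and let $E^A$ be defined in $A$ by the definition of $E$.

By elementarity, $A$ contains a sequence $\langle C_\eta:0<\eta\le a\rangle$ such that, in $A$, we have $C_{\eta+1}=\{\eta\}$, and for limit $\eta$ the set $C_\eta$ is a club in $\eta$ disjoint from $E^A$. If $\eta$ is new, then the old elements of $C_\eta$ form a closed subset of $\kappa$ disjoint from $E$. As $E$ is stationary, they are all below some $\gamma_\eta<\kappa$.

Let $a_0=a$, and let $a_{n+1}$ be the least element of $C_{a_n}\setminus\gamma_{a_n}$ in $A$. By induction, every $a_n$ is defined and new. Put $\gamma=\sup_n\gamma_{a_n}<\kappa$. Then for every $n$,
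\[
A\models a_{n+1}=\min(C_{a_n}\setminus\gamma).
\]
In $A$, this recursion reaches $\gamma$ after finitely many steps. The natural numbers of $A$ are standard, so $a_n=\gamma$ for some $n$. This is a contradiction.
\end{proof}

For the converse, let $N$ be as in statement 2 of Theorem \ref{main}, and suppose that $X\cap\lambda$ is stationary in $\lambda$, where $\cf(\lambda)>\omega$. Then $\lambda$ is a limit cardinal, and it is regular in $L$. Since $\zs\notin N$, Jensen's covering theorem holds in $N$: every set of ordinals $x$ is contained in a constructible set of size at most $|x|+\aleph_1$. As in \cite[\S3]{Le}, it follows that $\lambda$ is regular in $N$.

Moreover $\lambda$ is a strong limit in $N$, because it is a limit of inaccessibles of $N$. If GCH holds in $V$, then $\lambda$ is a strong limit in $N$ without any assumption on the elements of $X$. So $\lambda$ is inaccessible in $N$, and
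\[
\{\kappa<\lambda:V_\kappa^N\prec V_\lambda^N\}
\]
contains a club. This club meets $X$, which is a contradiction. The proof of Theorem \ref{main} is complete.

\section{Weak compactness in inner models}

In the preceding construction only finitely many threads passed through each indiscernible. To destroy weak compactness on a stationary class we shall run a whole tree of threads, indexed by an incoherent list. The first lemma is of a standard kind; see \cite{Lu} for related results on subtlety and the class of ordinals.

\begin{lemma}\label{lists}
\begin{itemize}
\item[1.] If two classes of limit ordinals carry incoherent lists, so does their union.
\item[2.] The class of limit ordinals which are not inaccessible carries an incoherent list.
\item[3.] A class $X$ of limit ordinals is nowhere subtle if and only if it carries an incoherent list.
\end{itemize}
\end{lemma}
\begin{proof}
A $k$-tuple $(A^0,\dots,A^{k-1})$ of subsets of a limit ordinal is coded by the set $\{k\cdot\gamma+m:m<k,\ \gamma\in A^m\}$. This coding commutes with restriction to limit ordinals, so the entries of a list may be tuples of a fixed length. For 1, add a coordinate which indicates the class.

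2. By 1 we may disregard $\omega$ and treat two cases separately. If $\cf(\xi)<\xi$, use the pair $(\{\cf(\xi)\},c_\xi)$, where $c_\xi$ is cofinal in $\xi$ of order type $\cf(\xi)$. If $\xi<\eta$ cohered, then $c_\xi$ would be a proper initial segment of $c_\eta$ with the same order type, which is impossible.

If $\xi$ is regular, uncountable and not a strong limit, let $\nu<\xi$ be least with $\xi\le2^\nu$. Use the pair $(\{\nu\},\pi_\nu(\xi))$, where $\pi_\nu$ is a fixed injection of the ordinal $2^\nu+1$ into $\mathcal P(\nu)$.

3. One direction is immediate. For the other, we show by induction on $\lambda\le\On$ that $X\cap\lambda$ carries an incoherent list. Successor steps follow from 1.

For limit $\lambda$ there is a club $C\subseteq\lambda$ with $0\in C$ such that $X\cap C$ carries an incoherent list. If $\lambda$ is regular uncountable or $\On$, this is the hypothesis. Otherwise choose $C$ without inaccessibles and use 2. Each $\xi\in(X\cap\lambda)\setminus C$ lies between consecutive elements $\eta<\eta'$ of $C$. Assign to it the pair $(\{\eta\},A^{\eta'}_\xi)$, where $A^{\eta'}$ is an incoherent list on $X\cap\eta'$. This list on $(X\cap\lambda)\setminus C$ is incoherent, and 1 applies.
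\end{proof}

The next lemma is the source of all the restrictions. It does not use $\zs$.

\begin{lemma}\label{necessary}
For every inner model $M$, the class of inaccessible cardinals which are not weakly compact in $M$ carries an incoherent list.
\end{lemma}
\begin{proof}
Each such $\kappa$ is inaccessible in $M$. Choose a $\kappa$-Aronszajn tree $T_\kappa$ of $M$ with underlying set $\kappa$. Using G\"odel pairing, let $A_\kappa$ code the order of $T_\kappa$, its height function, and a function from $\kappa$ to $\kappa$ which assigns a strict upper bound to each level.

If $\kappa<\lambda$ and $A_\kappa=A_\lambda\cap\kappa$, then $T_\kappa$ consists exactly of the first $\kappa$ levels of $T_\lambda$. A node of height $\kappa$ in $T_\lambda$ then gives a cofinal branch of $T_\kappa$ in $M$, a contradiction.
\end{proof}

\begin{proposition}\label{tree}
Assume that $\zs$ exists, and let $D$ be a class of inaccessible cardinals which carries an incoherent list.
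\begin{itemize}
\item[1.] There is an inner model $M$ with $\zs\notin M$ such that every indiscernible which is weakly compact in $M$ is inaccessible in $V$ and lies outside $D$.
\item[2.] If $\gamma\le\On$ and $D$ contains all the inaccessibles below $\gamma$, there is an inner model $M$ with $\zs\notin M$ which has no weakly compact cardinals below $\gamma$. If $\gamma<\On$, then $M$ can be taken set generic over $L$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $D^*$ consist of $D$ and all limit ordinals which are not inaccessible. By Lemma \ref{lists} it carries an incoherent list. Write the list as $\langle a_\xi:\xi\in D^*\rangle$, with $a_\xi:\xi\to2$. By adding a coordinate we may assume that $a_\xi(0)=1$. For every ordinal $\xi$ let
\[
Y_\xi=\{s\in{}^\xi2:\ s\res\eta\ne a_\eta\text{ for all }\eta\in D^*\cap\xi\}.
\]
Put $Y^-_\xi=Y_\xi\setminus\{a_\xi\}$ if $\xi\in D^*$, and $Y_\xi^-=Y_\xi$ otherwise. Three properties will be used.
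\begin{itemize}
\item[(a)] If $s\in Y_\xi$ and $\eta<\xi$, then $s\res\eta\in Y^-_\eta$.
\item[(b)] $Y^-_\xi$ contains the zero sequence, and $|Y_{\xi+1}|=2\cdot|Y^-_\xi|$.
\item[(c)] $a_\xi\in Y_\xi$ for all $\xi\in D^*$.
\end{itemize}
Property (c) is precisely the incoherence of the list.

Define a continuous increasing sequence of indiscernibles. Let $\alpha_0=i_0$ and $\theta_\xi=\theta(\alpha_\xi,|Y^-_\xi|)$, and let $\alpha_{\xi+1}$ be the next indiscernible above $\theta_\xi$. Since $|Y_\eta|\le2^{|\eta|}$, we have $\alpha_\xi=\xi$ whenever $\xi$ is inaccessible.

We now use the forcing with the fast function. By recursion on $\xi$ we construct a stage at $\alpha_\xi$ and an independent family $\langle h_s:s\in Y_\xi\rangle$ at $\alpha_\xi$, such that $h_{s\res\eta}\subseteq h_s$ for $\eta<\xi$. When $\xi$ is not a limit, the family has one further member $h^*_\xi$.

At $\alpha_\xi$ we store the threads $h_s$ with $s\in Y^-_\xi$, so that $F(\alpha_\xi)=\theta_\xi$. We terminate $h^*_\xi$ if $\xi$ is not a limit, and we terminate $h_{a_\xi}$ if $\xi\in D^*$. The latter thread exists by (c). Thus a thread is terminated at $\alpha_\xi$ unless $\xi$ is an inaccessible outside $D$.

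Proposition \ref{successor} starts the recursion. At $\xi+1$, for $s\in Y_{\xi+1}$ let $t_s=h_{s\res\xi}$. By (a) this thread was stored, so it is a condition in $\bK_{\alpha_{\xi+1}}$. By (b), $|Y_{\xi+1}|+1\le|\theta_\xi|$. So Proposition \ref{successor} gives the new stage and the new family.

At a limit $\xi$ take the union of the stages, and put $h_s=\bigcup_{\eta<\xi}h_{s\res\eta}$. Finitely many distinct elements of $Y_\xi$ have distinct restrictions to all large $\eta<\xi$. So the family is independent by Proposition \ref{limit}.

1. Let $M=\bigcup_\xi W_{\alpha_\xi}$, and let $\kappa\in I$ be weakly compact in $M$. Then $\kappa\in[\alpha_\xi,\theta_\xi]$ for some $\xi$. If $\kappa>\alpha_\xi$, then $\bC_{\alpha_\xi}(\theta_\xi)$ makes $2^{\alpha_\xi}\ge\kappa$ in $M$, which is impossible. So $\kappa=\alpha_\xi$. Every stationary subset of a weakly compact cardinal reflects. Hence, by Lemma \ref{blocks}(3), no thread was terminated at $\kappa$. Therefore $\xi$ is an inaccessible outside $D$, and $\kappa=\xi$.

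2. Now a thread is terminated at $\alpha_\xi$ for every $\xi<\gamma$. So the construction can be carried out with the strict variant, up to and including the stage at $\alpha_\gamma\ge\gamma$. Let $M=W_{\alpha_\gamma}$ if $\gamma<\On$, and let $M=\bigcup_\xi W_{\alpha_\xi}$ if $\gamma=\On$.

Suppose that $\delta<\gamma$ is inaccessible in $M$; it need not be an indiscernible. By Lemma \ref{factor}(3), $\delta\in[\alpha,F(\alpha)]$ for some $\alpha\in\dom F$. As above, $\delta>\alpha$ would give $2^\alpha\ge\delta$ in $M$. So $\delta\in\dom F$. In the strict variant $\bQ_\delta$ adds a non-reflecting stationary subset of $\delta$, and the tail adds no subsets of $\delta$. Hence $\delta$ is not weakly compact in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wc}]
Assume 1. By Lemma \ref{lists}, the class $D$ of inaccessible elements of $X$ carries an incoherent list. Since $X\subseteq I$, Proposition \ref{tree}(1) gives 3. Clearly 3 implies 2.

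Assume 2. The inaccessible elements of $X$ carry an incoherent list by Lemma \ref{necessary}. By Lemma \ref{lists} so does $X$, and $X$ is nowhere subtle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nowc}]
Let $\gamma\le\On$. If some inner model has no weakly compact cardinal below $\gamma$, then by Lemmas \ref{lists} and \ref{necessary} the limit ordinals below $\gamma$ carry an incoherent list. Hence no $\lambda\le\gamma$ is subtle.

Conversely, suppose that no $\lambda\le\gamma$ is subtle. Then the class of inaccessibles below $\gamma$ is nowhere subtle, so it carries an incoherent list, and Proposition \ref{tree}(2) applies. Taking $\gamma=\On$ gives 1, and taking $\gamma\le\delta$ gives 2.
\end{proof}

The least $\kappa$ with $\kappa\to(\omega)^{<\omega}$ has weakly compact cardinals below it. So the model of Theorem \ref{nowc}(1) contains no such $\kappa$ either, which bears on the second question in \cite{Le}. We have not determined the exact hypothesis needed for this weaker conclusion.

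Unlike Friedman's models, the models of this section violate GCH, since many threads are stored at one cardinal. We do not know whether this can be avoided.

\medskip
\noindent{\bf Question:} Assume that $V=L[\zs]$, that there is no subtle cardinal, and that $\On$ is not subtle. Is there an inner model of GCH with no weakly compact cardinals?

\end{document}
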